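\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cb}{\mathbb C}
\newcommand{\Zb}{\mathbb Z}
\newcommand{\Sb}{\mathbb S}
\newcommand{\DD}{\mathcal D}
\newcommand{\OO}{\mathcal O}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Fract}{\operatorname{Fract}}
\newcommand{\Ms}{\operatorname{Maxspec}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\hd}[1]{\par\medskip\noindent{\bf #1}}
\newcommand{\pf}{\par\noindent{\bf Proof.} }
\title{Quantum solvable and PBW algebras.\\ Dimensions of representations at roots of 1}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

{\bf Abstract}. Let $R$ be a filtered deformation of an algebra of twisted polynomials that is finite over its center at infinitely many roots of unity. Take one of these roots, of order $l$ prime to the nonzero principal minors of the matrix of exponents. We prove that the dimension of every irreducible representation is divisible by $l^{d/2}$, where $d$ is the dimension of its symplectic leaf. We prove the same for all quantum solvable algebras in the setting of the De Concini--Kac--Procesi conjecture. The conjectured equality can fail there, but it holds for all iterated $q$-skew extensions. Each result has a form that needs no condition on the minors.

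\section{Introduction}

A quantum solvable algebra $R$ has generators $x_i$ with relations $x_ix_j=q^{s_{ij}}x_jx_i+r_{ij}$, $i<j$, where $r_{ij}$ involves only the generators after $x_i$. Specialise $q$ to a primitive $l^{\rm th}$ root of unity $\eps$, and suppose that the $x_i^l$ become central and generate a Poisson algebra $Z_0$. De Concini, Kac and Procesi conjectured, under a coprimality assumption on $l$, that an irreducible representation $\pi$ has dimension $l^{d/2}$, where $d$ is the dimension of the corresponding leaf of $\Ms Z_0$ ([DCKP1], [DCP, 25.1]).

Panov proved this formula, for the leaves of the full center, in [P2, Theorem 5.3]. He assumed that $R$ is an iterated $q$-skew extension, that its diagonal automorphisms extend to all of $R$, that the $x_i^l$ are central for infinitely many $l$, and that $\eps$ is a point of good reduction. In [P3, Theorem 4.2] he replaced good reduction by explicit conditions on $l$. That result concerns normal quantum solvable algebras, which are $q$-skew for two opposite orderings of the generators and again carry a torus action.

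We prove three statements (Theorem 5.1). In each of them a principal submatrix $\Sb_\mu$ of $\Sb=(s_{ij})$ is attached to $\pi$, and $d=\rank\Sb_\mu$. Let $d_l(\mu)$ be the degree of the algebra of twisted Laurent polynomials with matrix $\Sb_\mu$ at $q=\eps$. It equals $l^{d/2}$ if $l$ is prime to the nonzero principal minors of $\Sb$.

First, $d_l(\mu)$ divides $\dim\pi$ for every PBW algebra that is finite over its center at infinitely many roots of unity, including $\eps$. Here $R$ need not be solvable and the $x_i^l$ need not be central. Second, the same divisibility holds at a single root of unity for every quantum solvable algebra with $Z_0$ as above. Third, $\dim\pi=d_l(\mu)$ for iterated $q$-skew extensions, provided that the $x_i^l$ are central and either $Z_0$ is a Poisson algebra or $l$ is prime to the exponents of the extensions. The third statement contains the dimension formulas of [P2] and [P3], and it uses no torus action on $R$.

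Without the $q$-skew condition the equality is false (Example 5.3), so divisibility is the form of the conjecture that holds in general. The condition on the minors is also necessary (Example 5.4). Outside the solvable case, the first statement yields the divisibility conjectured by Song and Zhang for quantum symmetric pairs [SZ], for $l$ prime to an explicit integer (Remark 5.6). We do not treat the algebraicity of leaves, which [P2] and [P3] also establish for their algebras.

Degeneration to twisted polynomials goes back to [DCK] and [DCKP3]. The main new step is to show that the rank of the Poisson bracket on a Poisson subvariety does not drop under this degeneration (Theorem 4.4). This follows from a normal form of Poincar\'e--Dulac type. The idea that infinitely many roots of unity force conjugations to be diagonalizable is due to Panov [P1]. Section 3 combines a variant of [P2, Theorem 2.12] with the deletion of derivations [C].

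\section{On quantum adjoint action and stable ideals}

Let $C$ be the localization of $\Cb[q,q^{-1}]$ at one nonzero polynomial. Let $\eps$ be a primitive $l^{\rm th}$ root of unity, $l>1$, at which $C$ can be specialised. Put $t=q-\eps$, $\OO=\Cb[q]_{(t)}$ and $\kappa=l^2\eps^{-1}$. For a $C$-algebra $R$, put $R_\eps=R/tR$ and let $Z_\eps$ be its center. Fix a skew-symmetric integer $M\times M$ matrix $\Sb=(s_{ij})$.

\hd{Definition 2.1.} A $C$-algebra $R$ generated by $x_1,\dots,x_n,x_{n+1}^{\pm1},\dots,x_M^{\pm1}$ is a {\it PBW algebra} if the following hold.

1) The ordered monomials $x^a$, $a\in\Zb_{\ge0}^n\times\Zb^{M-n}$, form a $C$-basis.

2) For $i<j$ we have $x_ix_j=q^{s_{ij}}x_jx_i+r_{ij}$, with $r_{ij}=0$ if $j>n$.

3) There are integer degrees $w_i=\deg x_i$, positive for $i\le n$ and zero for $i>n$, such that every monomial of $r_{ij}$ has degree less than $w_i+w_j$.

The degree filters $R$, and $G=\gr R$ is the algebra of twisted polynomials with relations $x_ix_j=q^{s_{ij}}x_jx_i$ and with $x_{n+1},\dots,x_M$ inverted. The leading part of an element, viewed in $G$, is its {\it top form}.

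\hd{Definition 2.2.} Let $R_i$ be the subalgebra generated by the $x_j$ with $j\ge i$, together with their inverses for $j>n$. A PBW algebra is {\it quantum solvable} if $R_i=R_{i+1}[x_i;\tau_i,\delta_i]$ for $i\le n$, where $\tau_i(x_j)=q^{s_{ij}}x_j$ and $\delta_i(x_j)=r_{ij}$. It is an {\it iterated $q$-skew extension} if moreover $\delta_i\tau_i=q^{s_i}\tau_i\delta_i$ with $s_i\in\Zb$. If $\delta_i=0$ we take $s_i=1$.

For such a chain of extensions, 3) is automatic: choose $w_n,w_{n-1},\dots$ in turn, each large enough. So this is the class of [P2].

\hd{Notation 2.3.} The letter $\mu$ denotes a subset of $\{1,\dots,M\}$ containing $n+1,\dots,M$, and $\Sb_\mu=(s_{ij})_{i,j\in\mu}$. Over $\Zb$ this matrix is congruent to a sum of a zero block and blocks $\left(\begin{smallmatrix}0&d_k\\-d_k&0\end{smallmatrix}\right)$ with $d_k>0$, $1\le k\le r$. Put
$$d_l(\mu)=\prod_{k=1}^r\frac{l}{\gcd(l,d_k)}.$$
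Consider the algebra generated by $y_i^{\pm1}$, $i\in\mu$, with $y_iy_j=\eps^{s_{ij}}y_jy_i$. Over an algebraically closed field, all its irreducible representations have dimension $d_l(\mu)$ [DCP, \S7].

\medskip
If $u\in R$ is central modulo $t$, then $\DD_u(b)=t^{-1}(ub-bu)\bmod t$ is a derivation of $R_\eps$, the {\it quantum adjoint action} of $u$. Another lift of $u\bmod t$ changes it by an inner derivation. The formula $\{u,v\}=\DD_u(v)$ defines a Poisson bracket on $Z_\eps$.

When all $X_i=x_i^l$ are central in $R_\eps$, we write $D_i=\DD_{x_i^l}$. An ideal stable under all $D_i$ is {\it $\DD_0$-stable}. We let $Z_0$ be the algebra generated by all $X_i$ and by the $X_j^{-1}$, $j>n$. Then $R_\eps$ is free over $Z_0$ on the $x^a$ with $0\le a_i<l$.

Let $\Lambda$ be the set of roots of unity $\eta$ such that $R_\eta$ is defined and is a finite module over its center. We use three alternative hypotheses.

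\hd{Condition 2.4.} The set $\Lambda$ is infinite and contains $\eps$.
\hd{Condition 2.5.} $R$ is quantum solvable, all $X_i$ are central, and $\{Z_0,Z_0\}\subset Z_0$.
\hd{Condition 2.6.} $R$ is an iterated $q$-skew extension, all $X_i$ are central, and $l$ is prime to $s_1,\dots,s_n$.

\medskip
We recall two facts about a set of derivations of a Noetherian $\Cb$-algebra [D, 3.3.2, 3.3.3]. The greatest stable ideal inside a prime ideal is prime. The minimal primes over a stable ideal are stable.

Let $Z'\subset Z_\eps$ be a Poisson subalgebra over which $R_\eps$ is finite. By the Artin--Tate lemma it has finitely many generators $z_1,\dots,z_r$. An ideal of $R_\eps$ is {\it $Z'$-stable} if it is stable under all $\DD_u$ with $u\bmod t\in Z'$. For a prime ideal $P$, let $\deg P$ be the PI degree of $R_\eps/P$, and let $\rk_{Z'}P$ be the rank of $(\{z_i,z_j\})$ modulo $P$.

For an irreducible representation $\pi$, let $\Omega(\pi,Z')$ be the symplectic leaf of $\Ms Z'$ through the central character of $\pi$. Its dimension is $\rk_{Z'}\ker\pi$ (see [BG]).

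\hd{Lemma 2.7.} Let $P$ be the greatest $Z'$-stable ideal in $\ker\pi$. Then $P$ is prime, $\deg P=\dim\pi$ and $\rk_{Z'}P=\dim\Omega(\pi,Z')$.
\pf Let $N=\dim\pi$. The values of the standard polynomial of degree $2N$ generate an ideal that is stable under all derivations. It lies in $\ker\pi$, hence in $P$. Thus $\deg P\le N$, and the opposite inequality is clear.

For $u\in Z'$, the Jacobi identity shows that $B=(\{z_i,z_j\})$ satisfies $\{u,B\}=HB+BH^T$ for some matrix $H$ over $Z'$. So the minors of $B$ of a given order generate a $Z'$-stable ideal. They all lie in $\ker\pi$ if and only if they all lie in $P$. $\Box$

\hd{Lemma 2.8.} Let $E$ be a Poisson field and $\mathcal H$ the $E$-span of the derivations $\{u,\cdot\}$, $u\in E$. Call $u_1,\dots,u_r\in E$ {\it separating} if no nonzero element of $\mathcal H$ kills all of them. For a separating family, $\rank(\{u_i,u_j\})=\dim\mathcal H$.
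\pf Evaluation embeds $\mathcal H$ in $E^r$. The rule $(\zeta,\{v,\cdot\})\mapsto\zeta(v)$ defines a nondegenerate skew form on $\mathcal H$. The elements $\{u_i,\cdot\}$ have zero orthogonal complement, so they span $\mathcal H$. Up to sign, $(\{u_i,u_j\})$ is their Gram matrix. $\Box$

\hd{Lemma 2.9.} Let $\eta\in\Lambda$. For each $i$ the center of $R_\eta$ contains an element $f_i$ with top form $x_i^N$, $N>0$.
\pf The algebra $\gr R_\eta$ is a Noetherian domain and a maximal order. Hence so is $R_\eta$, and its center is integrally closed ([MR, 5.1.6, 5.1.10]; compare [DCK, 1.8]). Therefore the reduced norm $f_i$ of $x_i$ in the division algebra $\Fract R_\eta$ lies in the center of $R_\eta$. By Wedderburn's factorization theorem, $f_i$ is a product of $N$ conjugates of $x_i$, where $N$ is the degree of this division algebra.

Take any translation invariant total order on $\Zb^M$ that refines the degree. The leading exponent extends to a homomorphism $(\Fract R_\eta)^*\to\Zb^M$, which is constant on conjugacy classes. So $f_i$ has leading monomial $x_i^N$ for every such order. Its top form is therefore a multiple of $x_i^N$. $\Box$

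\section{Stable ideals of $q$-skew extensions}

In this section all $X_i$ are central. For a prime ideal $P$ of $R_\eps$, let $\rk_0P$ be the rank of $(\{X_i,X_j\})$ modulo $P$.

\hd{Theorem 3.1.} Let $R$ be an iterated $q$-skew extension obeying Condition 2.5 or Condition 2.6. For every prime $\DD_0$-stable ideal $P$ there is a set $\mu$ with
$$\deg P=d_l(\mu),\qquad \rk_0P=\rank\Sb_\mu .$$
\pf We use induction on $n$. If $n=0$, then $\{X_i,X_j\}=\kappa s_{ij}X_iX_j$ with all $X_i$ invertible, and we take $\mu=\{1,\dots,M\}$.

Let $n>0$. Write $R=A[x;\tau,\delta]$ with $A=R_2$ and $x=x_1$, and put $s=s_1$, $X=X_1$. Put $A'=A[y^{\pm1};\tau]$. Both $A$ and $A'$ satisfy the hypotheses of the theorem with $n-1$ noninvertible generators. For $A'$, count $y$ among the invertible generators and put $\delta_j(y)=0$. The matrix of $A$ is a principal submatrix of $\Sb$, and that of $A'$ is $\Sb$ renumbered. It is thus enough to find a prime $\DD_0$-stable ideal of $A_\eps$ or of $A'_\eps$ with the same $\deg$ and $\rk_0$ as $P$.

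We use $(k)=1+q^s+\dots+q^{s(k-1)}$, the corresponding factorials and binomial coefficients, and the formulas [G, 6.2]
\begin{align}
x^kb&=\sum_{i=0}^k\binom ki\tau^{k-i}\delta^i(b)\,x^{k-i},\tag{3.1}\\
\delta^k(bb')&=\sum_{i=0}^k\binom ki\tau^{k-i}\delta^i(b)\,\delta^{k-i}(b').\tag{3.2}
\end{align}

\hd{Step 1. Reduction to a graded ideal.} Give $x_j$ the weight $s_{1j}$ for $j\ge2$, and give $x$ the weight $-s$. This grades $R$, because $\tau$ is an automorphism of $A$ and $\delta\tau=q^s\tau\delta$. The greatest graded ideal in $P$ is prime. It is $\DD_0$-stable, since the $D_i$ are homogeneous. It is the intersection of the translates of $P$ under $\Cb^*$, so it has the same $\deg$. It has the same $\rk_0$, since the minors of $(\{X_i,X_j\})$ are homogeneous.

So we may assume that $P$ is graded. Then $J=P\cap A_\eps$ is graded, and it is stable under $\tau$, $\delta$ and the $D_j$ with $j\ge2$. It is also stable under $\theta=t^{-1}(\tau^l-1)\bmod t$, which is a multiple of the Euler derivation of the grading.

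\hd{Step 2. The ideal $J$ is prime.} Let $e$ be the order of $\eps^s$. At $q=\eps$ we have $\binom le=l/e\neq0$. Since $X$ is central, (3.1) gives $\delta^e(A)\subset tA$.

If $e=1$, then $\delta=0$ on $A_\eps$. If $e>1$, then $(k)!$ vanishes at $\eps$ to order $\lfloor k/e\rfloor$. Hence $\delta^{(k)}=\delta^k/(k)!$ induces an operator on $A_\eps$, and $\delta^{(pe+r)}$ is a multiple of $\delta^r(\delta^{(e)})^p$ for $0\le r<e$. In either case (3.1) gives
\begin{equation}
D_1(b)=\theta(b)X+\sum_{i=1}^l\Big(t^{-1}\binom li\tau^{l-i}\delta^i(b)\Big)x^{l-i}\ \bmod t.\tag{3.3}
\end{equation}

Suppose $e=l$. Then $t$ divides $\binom li$ for $0<i<l$. For $b\in J$, the left side of (3.3) and all terms on the right but the last lie in $P$. So $J$ is stable under $\delta^{(l)}$, and hence under all $\delta^{(k)}$. In this case put $J_0=J$.

Suppose $e<l$, so that Condition 2.5 holds. Take $b=x_j^l$, $j\ge2$, in (3.3). The terms with $0<i<l$ vanish because $D_1(X_j)\in Z_0$. The last term vanishes because $\delta^l(A)\subset t^2A$. Thus
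\begin{equation}
\{X,X_j\}=\theta(X_j)X\qquad(e<l).\tag{3.4}
\end{equation}
If $e>1$, the vanishing of the term $i=e$ says that $\delta^{(e)}(X_j)=0$. Also $\delta(X_j)=0$, since $X_j$ is central. By (3.2), all $\delta^{(k)}$ are then linear over $Z_0\cap A_\eps$. For $e<l$ put $J_0=(J\cap Z_0)A_\eps$.

Let $Q$ be a minimal prime over $J_0$. It is graded, hence $\tau$-stable. We claim that it is $\delta$-stable, and we may assume $e>1$. By (3.2), the set
$$Q'=\{b:\ \delta^{(k)}(b)\in Q\mbox{ for all }k\ge0\}$$
is an ideal, and $J_0\subset Q'\subset Q$. Let $I_1,I_2$ be ideals not contained in $Q'$, and let $k_p$ be minimal with $\delta^{(k_p)}(I_p)\not\subset Q$. By (3.2), each $\delta^{(k_p)}(I_p)+Q$ is an ideal, and
$$\delta^{(k_1+k_2)}(b_1b_2)\equiv\tau^{k_2}\delta^{(k_1)}(b_1)\,\delta^{(k_2)}(b_2)\pmod Q,\qquad b_p\in I_p .$$
As $Q$ is prime, $I_1I_2\not\subset Q'$. So $Q'$ is prime. Hence $Q'=Q$, which proves the claim.

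Each $QR_\eps$ is therefore an ideal of $R_\eps$, and some product of these ideals lies in $P$. Hence $Q\subset J$ for some $Q$, and then $Q\cap Z_0=J\cap Z_0$. The prime ring $A_\eps/Q$ is finite over the image of $Z_0\cap A_\eps$, so every nonzero ideal meets this image nontrivially. Thus $J=Q$.

It follows that $J$ and $J'=JA'_\eps$ are prime $\DD_0$-stable ideals of $A_\eps$ and $A'_\eps$.

\hd{Step 3. The degree.} Let $F_0$ be the field of fractions of the image of $Z_0\cap A_\eps$ in $A_\eps/J$. Then $K=F_0\cdot(A_\eps/J)$ is a simple algebra of finite dimension over $F_0$, and $\tau,\delta$ are $F_0$-linear. The ring $T=K[x;\tau,\delta]$ is a central localization of $R_\eps/JR_\eps$, and $PT$ is a prime ideal of it.

Since $K$ is separable over $F_0$, we have $\delta(b)=ab-\tau(b)a$ for some $a\in K$. Averaging over the powers of $\tau$, we may assume $\tau(a)=\eps^{-s}a$. For $e=1$ we take $a=0$. With $y=x-a$ we get
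$$T=K[y;\tau],\qquad ya=\eps^{-s}ay,\qquad x^e=y^e+a^e .$$
The ring $K[y^{\pm1};\tau]$ is also a central localization of $A'_\eps/J'$.

If $y\in PT$, then $T/PT=K$ and $\deg P=\deg J$. Otherwise $T/PT$ localizes to a nonzero factor of $K[y^{\pm1};\tau]$. The values of a multilinear polynomial generate an ideal of $K[y^{\pm1};\tau]$ that is graded by the powers of $y$, so this ideal is zero or the whole ring. Hence in this case $\deg P=\deg J'$.

\hd{Step 4. The rank.} Let $F$ be the field of central $\tau$-invariant elements of $K$. The $D_j$ with $j\ge2$ act on $T$ and preserve $K$ and $F$. Put
$$B=(D_iX_j)_{i,j\ge2},\qquad v=(D_jX)_{j\ge2},\qquad\vartheta=(\theta X_j)_{j\ge2}.$$
Bordering a skew-symmetric matrix by a column preserves the rank if the column lies in its image, and otherwise raises the rank by $2$. Now $\rk_0J=\rank B$. We obtain $\rk_0J'$ by bordering $B$ with $\vartheta$, and $\rk_0P$ by bordering it with $v\bmod PT$. Since $F$ is algebraic over $F_0$,
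\begin{equation}
(D_jc)_{j\ge2}\in\operatorname{im}B\qquad\mbox{for all }c\in F.\tag{3.5}
\end{equation}

Let $e>1$. The relation $xx_j^l=\tau(x_j^l)x+\delta(x_j^l)$ gives
$$D_j(y)=-l^{-1}\theta(X_j)\,y+p_j,\qquad p_j\in K,\quad\tau(p_j)=\eps^{-s}p_j .$$
Apply $D_j$ to $yb=\tau(b)y$ and compare constant terms. This gives $p_jb=\tau(b)p_j$ for all $b\in K$, so $p_j$ is zero or invertible. Taking $b=p_j$ shows that $p_j=0$. Thus $D_j$ preserves the grading of $T$ by the powers of $y$.

The constant term $c=a^l$ of $X=(y+a)^l$ is central in $T$, so $c\in F$. There are three cases.

(i) Let $e=l$. Then $X=y^l+c$ and $v=-y^l\vartheta+(D_jc)_j$. By (3.5), $\rk_0P=\rk_0J$ if $y\in PT$, and $\rk_0P=\rk_0J'$ otherwise.

(ii) Let $e<l$ and $a^e=0$; this includes $e=1$. Then $X=y^l$, and $v=-y^l\vartheta$ by (3.4). The conclusion is the same as in (i).

(iii) Let $1<e<l$ and $a^e\ne0$. By (3.1), $x^eb=\tau^e(b)x^e$, and so $a^eb=\tau^e(b)a^e$ for $b\in K$. Hence $a^e$ is invertible and $c\neq0$. The constant term of (3.4) gives $(D_jc)_j=-c\vartheta$. By (3.5), $\vartheta\in\operatorname{im}B$. Since $v=-X\vartheta$, we get $\rk_0P=\rk_0J=\rk_0J'$.

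In every case, $P$ has the same $\deg$ and $\rk_0$ as $J$ if $y\in PT$, and the same as $J'$ otherwise. $\Box$

\section{On completions and Poisson algebras}

Let $R$ be a PBW algebra, with scalars extended to $\OO$. Let $\wt R=\bigoplus_{k\ge0}R_{\le k}h^k$ be its Rees algebra. Inside $\wt R$ we write $x_i$ for $x_ih^{w_i}$, and we homogenize other elements in the same way. Then $\wt R/h\wt R=G$.

Fix $\mu$. A product $u$ of generators $x_i$, $i\in\mu$, is regular and normal modulo $h$. Hence $u^kb\in\wt Ru+h^k\wt R$ for all $b$, and likewise on the other side. So these products form a denominator set in each $\wt R/h^k\wt R$. Let $\wh R$ be the inverse limit of the localizations. Its elements are power series in $h$ with coefficients in $G_\mu=G[x_i^{-1}:i\in\mu]$. The construction commutes with specialisation of $q$.

\hd{Proposition 4.1.} Under Condition 2.4 there are $y_1,\dots,y_M\in\wh R$ with $y_j\equiv x_j\bmod h$ and
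$$y_iy_j=q^{s_{ij}}y_jy_i\qquad\mbox{for all }i\in\mu\mbox{ and all }j.$$
\pf Suppose that the relations hold modulo $h^k$, $k\ge1$. We correct the $y_j$ by multiples of $h^k$ so that they hold modulo $h^{k+1}$. For $i\in\mu$ write
\begin{equation}
y_iy_jy_i^{-1}\equiv q^{s_{ij}}\Big(y_j+h^k\sum_{a\in\Zb^M}c_{ij}(a)\,x^ax_j\Big)\pmod{h^{k+1}}.\tag{4.1}
\end{equation}
The sum is finite, $c_{ij}(a)\in\OO$, $c_{ii}(a)=0$, and $c_{ij}(a)=0$ unless $x^ax_j\in G_\mu$.

Fix $a$ and write $c_{ij}=c_{ij}(a)$. Define $\lambda_j\in q^\Zb$ by $x_jx^a=\lambda_jx^ax_j$. Let $b_j\in\OO$, with $b_j=0$ unless $x^ax_j\in G_\mu$. Replacing each $y_j$ by $y_j+h^kb_jx^ax_j$ has the effect
\begin{equation}
c_{ij}\mapsto c_{ij}+b_j(\lambda_i-1)-b_i(\lambda_j-1),\tag{4.2}
\end{equation}
and it leaves the coefficients for other exponents unchanged. So it is enough to remove the $c_{ij}$ for the fixed $a$.

\hd{Step 1.} Modulo $h^{k+1}$ the $y_j$ involve finitely many coefficients. Thus (4.1) can be specialised at $\eps$ and at all but finitely many $\eta\in\Lambda$. Let $\eta$ be such a point, of order $l'$, and let $i\in\mu$ satisfy $\lambda_i(\eta)=1$. We claim that there is $\beta\in\Cb$ such that
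\begin{equation}
c_{ij}(\eta)=\beta\,(\lambda_j(\eta)-1)\mbox{ for all }j,\qquad\mbox{and }\beta=0\mbox{ if }x^a\notin G_\mu.\tag{4.3}
\end{equation}

Put $q=\eta$. Conjugation by $y_i^{l'}$ is the identity modulo $h^k$. Modulo $h^{k+1}$ it therefore equals $1+h^k\partial$, where $\partial$ is a derivation of $G_{\mu,\eta}$. Iterating (4.1), we see that the component of $\partial$ of multidegree $a$ is $\partial_a(x_j)=l'c_{ij}x^ax_j$. Conjugation fixes the central elements of Lemma 2.9. So $\partial$ kills the monomials $x_j^N$, and hence so does $\partial_a$.

Applying $\partial_a$ to the relation between $x_j$ and $x_m$ gives
$$c_{ij}(\lambda_m-1)=c_{im}(\lambda_j-1).$$
If all $\lambda_j=1$, then $0=\partial_a(x_j^N)=Nl'c_{ij}x^ax_j^N$, and we take $\beta=0$. Otherwise the displayed identity provides $\beta$.

Finally, suppose $a_m<0$ for some $m\notin\mu$, and $\beta\ne0$. For $j\ne m$ we have $c_{ij}=0$, so $\lambda_j=1$. Then $c_{im}\neq0$, so $a_m=-1$. But $\prod_j\lambda_j^{a_j}=1$ by the skew-symmetry of $\Sb$. Hence $\lambda_m=1$ too, a contradiction. This proves (4.3).

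\hd{Step 2.} Suppose that $\lambda_i=1$ in $\OO$ for all $i\in\mu$. Then (4.3) holds at infinitely many $\eta$. If $x^a\notin G_\mu$, or if all $\lambda_j=1$, it follows that all $c_{ij}=0$. Otherwise it follows that $c_{ij}=b_i(\lambda_j-1)$ with $b_i\in\Cb(q)$.

Choose $j$ with $\lambda_j\ne1$. Either $\lambda_j-1$ is a unit of $\OO$, or it has a simple zero at $\eps$. In the second case $c_{ij}(\eps)=0$ by (4.3). So $b_i\in\OO$. Put $b_j=0$ for $j\notin\mu$. Then (4.2) removes all $c_{ij}$.

\hd{Step 3.} Suppose that $\lambda_i\ne1$ for some $i\in\mu$. Put $\beta=0$ if $\lambda_i(\eps)\neq1$. Otherwise take $\beta$ from (4.3) at $\eps$. In both cases
$$b_j=\frac{\beta(\lambda_j-1)-c_{ij}}{\lambda_i-1}$$
lies in $\OO$ and vanishes unless $x^ax_j\in G_\mu$. Moreover $b_i=\beta$. After the change (4.2), we have $c_{ij}=0$ for this $i$ and all $j$.

Now take $m\in\mu$ and consider the congruence (4.1) for the pair $m,j$. Conjugate it by $y_i$, and subtract $q^{s_{ij}}$ times the original congruence. The coefficients $c_{im}$ and $c_{ij}$ vanish, so the terms $h^kx^ax_j$ give $(\lambda_i-1)c_{mj}=0$. Hence all $c_{mj}=0$.

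The successive corrections converge in $\wh R$. $\Box$

\medskip
Under Condition 2.5 we have only one root of unity. Its role is then played by the discriminant, whose Poisson normality was used in [NTY]. Let
$$\mathcal L=\Cb[X_1^{\pm1},\dots,X_M^{\pm1}][[h]].$$
The bracket of the Rees algebra of $Z_0$ extends to $\mathcal L$, and $\{X_i,X_j\}\equiv\kappa s_{ij}X_iX_j\bmod h$. Let $\wh Z_0\subset\mathcal L$ consist of the series with no negative powers of the $X_j$, $j\notin\mu$.

\hd{Lemma 4.2.} Under Condition 2.5 there are $U_j\in\mathcal L$ with $U_j\equiv X_j\bmod h$ and $\{U_i,U_j\}=\kappa s_{ij}U_iU_j$ for all $i,j$.
\pf We construct the $U_j$ in $\Fract Z_0$ and then homogenize. For $j>n$ put $U_j=X_j$. Let $j\le n$. The algebra $Z^j=Z_0\cap R_{j,\eps}$ is closed under the bracket. For $b\in Z^{j+1}$, the bracket $\{X_j,b\}$ lies in $Z^j$ and has degree at most $l$ in $x_j$. Hence
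$$\{X_j,b\}=\theta_j(b)X_j+\Delta(b),\qquad\Delta(b)\in Z^{j+1},$$
where $\theta_j$ is the derivation with $\theta_j(X_m)=\kappa s_{jm}X_m$.

Let $\tr$ be the trace of the regular representation of $R_{j,\eps}$ over $Z^j$. Put $g=\det(\tr(x^ax^{a'}))$, where $x^a$ and $x^{a'}$ run over the monomial basis. In $\gr R_{j,\eps}$, the trace of $x^ax^{a'}$ is nonzero exactly when $l$ divides $a+a'$. Passing to the Rees algebra, we see that the top form of $g$ is a nonzero multiple of $(X_j\cdots X_M)^p$, where $p=(l-1)l^{M-j}>0$. This remains true when $w_j$ is increased. Therefore
$$g=g_0X_j^p+g_1X_j^{p-1}+\cdots,\qquad g_k\in Z^{j+1},$$
the top form of $g_0$ is a monomial, and $\deg g_1<\deg(g_0X_j)$. Put $u=g_1/(pg_0)$ and $U_j=X_j+u$. After homogenization, $U_j\in\mathcal L$ and $U_j\equiv X_j\bmod h$.

For $b\in Z^{j+1}$, the derivation $\DD_b$ preserves $R_{j,\eps}$ and $Z^j$. Let $H$ be its matrix on the monomial basis. Then $\tr\circ\DD_b=\{b,\tr(\cdot)\}$, and so $\{b,g\}=2\tr(H)g$. Thus the monic polynomial $g/g_0$ in $X_j$ divides $\{b,g/g_0\}$. The leading coefficients give $\{b,g/g_0\}=-p\,\theta_j(b)\,g/g_0$. The next coefficients give $\{b,u\}-\Delta(b)=-\theta_j(b)u$. That is,
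$$\{U_j,b\}=\theta_j(b)U_j\qquad\mbox{for }b\in\Fract Z^{j+1}.$$

For $i<j$, the eigenspaces of $\tau_i$ grade $R_j$, and $g$ is homogeneous for this grading. So $U_j$ has the same weight as $X_j$, and $\theta_i(U_j)=\kappa s_{ij}U_j$. The lemma follows. $\Box$

\hd{Proposition 4.3.} Under Condition 2.5 there are $Y_1,\dots,Y_M\in\wh Z_0$ with $Y_j\equiv X_j\bmod h$ and $\{Y_i,Y_j\}=\kappa s_{ij}Y_iY_j$ for all $i\in\mu$ and all $j$.
\pf Suppose that the relations hold modulo $h^k$, $k\ge1$. For all $i,j$, expand $\{Y_i,Y_j\}/(\kappa Y_iY_j)\in\mathcal L$ in the monomials $h^rY^a$. Fix $a$, and let $c_{ij}$ be the coefficient of $h^kY^a$. For $i\in\mu$ it vanishes unless $X^aX_j\in\wh Z_0$. Put $\nu_j=\sum_ms_{jm}a_m$.

Replacing each $Y_j$ by $Y_j(1+h^kb_jX^a)$ changes $c_{ij}$ to $c_{ij}+b_j\nu_i-b_i\nu_j$. Here we require $b_j=0$ unless $X^aX_j\in\wh Z_0$. For $i\in\mu$ and any $j,m$, the coefficient of $h^kY^a$ in the Jacobi identity for $\log Y_i,\log Y_j,\log Y_m$ gives
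\begin{equation}
\nu_ic_{jm}+\nu_jc_{mi}+\nu_mc_{ij}=0.\tag{4.4}
\end{equation}

Suppose that $\nu_i\ne0$ for some $i\in\mu$. The choice $b_j=-c_{ij}/\nu_i$ removes $c_{ij}$ for this $i$ and all $j$. Then (4.4) shows that all $c_{jm}$ vanish.

Suppose that $\nu_i=0$ for all $i\in\mu$, but $\nu\ne0$. Then (4.4) gives $c_{ij}=b_i\nu_j$ for $i\in\mu$, with $b_i\in\Cb$. If $a_m<0$ for some $m\notin\mu$, then $b_i\nu_j=0$ for $j\neq m$. Since $\sum a_j\nu_j=0$, this forces $b_i=0$. So these $b_i$ are allowed, and with $b_j=0$ for $j\notin\mu$ they remove the $c_{ij}$, $i\in\mu$.

Suppose that $\nu=0$. Write $Y_j=U_j\exp(g_j)$ with $g_j\in h\mathcal L$. Then
$$\frac{\{Y_i,Y_j\}}{Y_iY_j}-\kappa s_{ij}=\frac{\{U_i,g_j\}}{U_i}+\frac{\{g_i,U_j\}}{U_j}+\{g_i,g_j\}.$$
Expand in the monomials $h^rU^b$. We have $\{U^b,U^{b'}\}=\kappa\,(b^T\Sb b')\,U^{b+b'}$, and this is zero if $\Sb b=0$, $\Sb b'=0$ or $\Sb(b+b')=0$. So $U^a$ does not occur on the right. For $i\in\mu$ the left side is divisible by $h^k$, and its coefficient at $h^kU^a$ is $\kappa c_{ij}$. Hence $c_{ij}=0$.

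As before, the corrections converge. $\Box$

\hd{Theorem 4.4.} Let $Z'=Z_\eps$ under Condition 2.4, or $Z'=Z_0$ under Condition 2.5. Let $P$ be a prime $Z'$-stable ideal of $R_\eps$. Let $\mu$ be maximal among the sets for which $\prod_{i\in\mu}x_i$ is not nilpotent in $\gr(R_\eps/P)$. Then
$$\rk_{Z'}P=\rank\Sb_\mu\qquad\mbox{and}\qquad d_l(\mu)\mbox{ divides }\deg P.$$
\pf Such a set exists, because $\gr(R_\eps/P)\ne0$.

\hd{Step 1. Completion of the center.} Let $\wt Z=\wt R_\eps\cap Z'[h]$. It contains $x_j^{\pm l}$ for $j>n$, and for each $i$ an element $f_i$ congruent modulo $h$ to a positive power of $x_i$. For $Z'=Z_\eps$ this is Lemma 2.9. By the graded Nakayama lemma, $\wt R_\eps$ is finite over $\wt Z$, and $\wt Z$ is finitely generated.

Put $f=\prod_{i\in\mu}f_i$, and let $\wh Z$ be the $h$-adic completion of $\wt Z[f^{-1}]$. It is Noetherian and flat over $\wt Z$, and the bracket extends to it by continuity. Modulo $h^k$, inverting $f$ is the same as inverting the $x_i$, $i\in\mu$. Hence
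$$\wh R/t\wh R=\wt R_\eps\otimes_{\wt Z}\wh Z .$$

There are units $Y_i\in\wh Z$, $i\in\mu$, whose images in $\wh R/t\wh R$ are congruent to $x_i^l$ modulo $h$, and which satisfy
\begin{equation}
\{Y_i,Y_j\}=\kappa s_{ij}Y_iY_j.\tag{4.5}
\end{equation}
For $Z'=Z_0$ this is Proposition 4.3. For $Z'=Z_\eps$, flatness shows that $\wh Z$ is the center of $\wh R/t\wh R$. Its bracket is the one defined by commutators in $\wh R$. So we may take $Y_i=y_i^l\bmod t$, with $y_i$ from Proposition 4.1.

\hd{Step 2. Completion of the factor algebra.} Put $\wt P=\wt R_\eps\cap P[h]$. Then $\mathfrak p=\wt P\cap\wt Z$ is a prime Poisson ideal not containing $h$. Put
$$W=\wh Z/\mathfrak p\wh Z,\qquad B=(\wt R_\eps/\wt P)\otimes_{\wt Z}\wh Z .$$
Then $W$ is a Poisson algebra, and $W\subset B$ by flatness. The ring $B/hB$ is the localization of $\gr(R_\eps/P)$ at the $x_i$, $i\in\mu$. By the choice of $\mu$ it is nonzero, and the $x_j$ with $j\notin\mu$ are nilpotent in it. So it is finite over $\Cb[x_i^{\pm l}:i\in\mu]$. Since $B$ is $h$-adically complete, both $B$ and $W$ are finite modules over $\Cb[Y_i^{\pm1}:i\in\mu][[h]]$.

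Let $V$ be the factor of $W$ by a minimal prime ideal, and put $E=\Fract V$. Then $V$ is a Poisson domain. It is $h$-adically separated, and $h$ is not a unit in it. Since $W$ is flat over the domain $\wt Z/\mathfrak p$, this domain embeds in $V$. In particular $h\neq0$ in $E$, and $Z'/(P\cap Z')$ is a Poisson subalgebra of $E$.

\hd{Step 3. The rank.} We apply Lemma 2.8 to $E$. Every element of $\mathcal H$ has a nonzero scalar multiple that is a $\Cb[h]$-linear derivation of $V$. Such a derivation is $h$-adically continuous.

If it kills the $Y_i$, then it kills the image of $\Cb[Y_i^{\pm1}][[h]]$. It is then zero, as $V$ is finite over this image and the characteristic is zero. If it kills the generators $z_k$ of $Z'$, then it kills the dense image of $\wt Z[f^{-1}]$, and again it is zero.

So both families $(Y_i)$ and $(z_k)$ are separating. By Lemma 2.8 and (4.5), $\rk_{Z'}P=\dim\mathcal H=\rank\Sb_\mu$.

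\hd{Step 4. The degree.} Put $N=\deg P$, and let $\overline E$ be an algebraic closure of $E$. The algebra
$$B\otimes_W\overline E=(R_\eps/P)\otimes_{Z'}\overline E$$
is a product of matrix algebras of size $N$. So $B$ acts on $\overline E^{\,N}$.

Choose a valuation ring $\mathcal V$ of $\overline E$ that contains $V$ and has $h$ in its maximal ideal. As $B$ is finite over $W$, the module $B\cdot\mathcal V^N$ is finitely generated over $\mathcal V$. It is therefore free of rank $N$. Its reduction is a representation of $B/hB$ of dimension $N$ over the algebraically closed residue field. There the $x_i$, $i\in\mu$, are invertible and satisfy $x_ix_j=\eps^{s_{ij}}x_jx_i$. Every composition factor for the algebra they generate has dimension $d_l(\mu)$. Hence $d_l(\mu)$ divides $N$. $\Box$

\section{Representations at roots of unity}

\hd{Theorem 5.1.} Let $R$ be a PBW algebra and $\pi$ an irreducible representation of $R_\eps$.

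1) Under Condition 2.4 there is a set $\mu$ such that $\dim\Omega(\pi,Z_\eps)=\rank\Sb_\mu$ and $d_l(\mu)$ divides $\dim\pi$.

2) Under Condition 2.5 there is a set $\mu$ such that $\dim\Omega(\pi,Z_0)=\rank\Sb_\mu$ and $d_l(\mu)$ divides $\dim\pi$.

3) Let $R$ be an iterated $q$-skew extension obeying Condition 2.5 or Condition 2.6. Let $Z'$ be any Poisson subalgebra with $Z_0\subset Z'\subset Z_\eps$. There is a set $\mu$ such that
$$\dim\Omega(\pi,Z')=\rank\Sb_\mu,\qquad\dim\pi=d_l(\mu).$$
\pf Take $Z'=Z_\eps$ in 1) and $Z'=Z_0$ in 2). Let $P$ be the ideal of Lemma 2.7. Statements 1) and 2) follow from that lemma and Theorem 4.4.

In 3), the ideal $P$ is $\DD_0$-stable. The Poisson field $\Fract(Z'/P\cap Z')$ is algebraic over the field generated by the $X_i$, so the $X_i$ are separating. By Lemma 2.8, $\rk_{Z'}P=\rk_0P$. Now apply Theorem 3.1. $\Box$

\hd{Corollary 5.2.} Suppose that $l$ is prime to the nonzero elementary divisors of every $\Sb_\mu$. This holds if $l$ is prime to all nonzero principal minors of $\Sb$. Let $d$ be the dimension of the leaf in Theorem 5.1. Then $l^{d/2}$ divides $\dim\pi$ in cases 1) and 2), and $\dim\pi=l^{d/2}$ in case 3). In case 1), the divisibility also holds for the leaves of any finitely generated Poisson subalgebra of $Z_\eps$.
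\pf A skew-symmetric matrix of rank $2r$ has a nonzero principal minor of order $2r$, and this minor is divisible by $d_1\cdots d_r$. If $l$ is prime to all $d_k$, then $d_l(\mu)=l^r$. Finally, the rank of the bracket at a point cannot grow on passing to a Poisson subalgebra. $\Box$

\medskip
The following examples show that the hypotheses are needed.

\hd{Example 5.3.} Equality fails without the $q$-skew condition. This can be read off from the familiar representations of $U_q(\mathfrak{sl}_2)$. Let $R$ be generated by $E,F,K,L$, in this order, with $KL=LK$ and
$$KE=q^2EK,\quad KF=q^{-2}FK,\quad LE=q^{-2}EL,\quad LF=q^2FL,$$
$$EF-FE=K-L.$$
It is quantum solvable, and every nonzero principal minor of $\Sb$ equals $4$. For odd $l$, the $l^{\rm th}$ powers of the generators are central, and $\{E^l,F^l\}$ is a multiple of $K^l-L^l$ (compare [DCK]). So Conditions 2.4 and 2.5 both hold. But
$$K=L^{-1}=\begin{pmatrix}\eps&0\\0&\eps^{-1}\end{pmatrix},\qquad E=\begin{pmatrix}0&\eps-\eps^{-1}\\0&0\end{pmatrix},\qquad F=\begin{pmatrix}0&0\\1&0\end{pmatrix}$$
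is an irreducible representation of dimension $2$, which is not a power of $l$.

\hd{Example 5.4.} Let all $r_{ij}=0$. For each $\mu$ there is an irreducible $\pi$ in which $x_i$ is invertible for $i\in\mu$ and zero otherwise. It has $\dim\pi=d_l(\mu)$ and $\dim\Omega(\pi,Z_0)=\rank\Sb_\mu$. So for every matrix $\Sb$, the condition on elementary divisors in Corollary 5.2 cannot be weakened.

\hd{Example 5.5.} Let $x_1x_2-x_2x_1=q-\eps$. This is an iterated $q$-skew extension with $s_1=0$ and $\Sb=0$. The algebra $R_\eps$ is commutative, and $\Ms Z_\eps$ is a single leaf of dimension $2$. So the conclusions of Theorem 5.1 fail, and centrality of the $X_i$ alone is not enough. Here $\Lambda=\{\eps\}$, and $Z_0$ is not closed under the bracket.

\hd{Remark 5.6.} Part 1) of Theorem 5.1 applies beyond solvable algebras. The De Concini--Kac filtration of $U_q(\mathfrak g)$ [DCK] is indexed by a lexicographically ordered semigroup. The defining relations involve only finitely many inequalities between degrees, and these can be realized by integer degrees. So $U_q(\mathfrak g)$ is a PBW algebra in the sense of Definition 2.1, and it obeys Condition 2.4. For $l$ as in Corollary 5.2 we recover the divisibility conjectured in [DCKP2, 6.8]. That case is already known from the work of Kremnizer [K] and Sevostyanov [S].

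For the coideal subalgebras of quantum symmetric pairs, Song and Zhang [SZ] give a filtration of the same kind on the integral form, with parameter $q^{1/2}$ and a $q$-commutative associated graded algebra. They show that the specialisations at odd roots of unity, of order prime to the root lengths, are finite over a Poisson central subalgebra. Their Conjecture 7.6 asserts the divisibility by $l^{d/2}$ for the leaves of this subalgebra. With their structure results, Corollary 5.2 proves this conjecture whenever $l$ is also prime to the nonzero principal minors of the matrix of the associated graded algebra. For the other values of $l$ we obtain only the divisibility by $d_l(\mu)$.

\end{document}
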